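\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\bfC{\mathbf C}
\newcommand\bfP{\mathbf P}
\newcommand\bfQ{\mathbf Q}
\newcommand\bfZ{\mathbf Z}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\inv{^{-1}}
\newcommand\ncl[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Finite fundamental groups of plane curve complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

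\begin{abstract}
We show that every finite simple group is a composition factor of a finite
group of the form $\pi_1(\bfP^2-C)$. More precisely, for any finite group
$\Gamma$ and any large $n$, we construct an irreducible curve whose group is a
finite central extension of the normal closure of $S_n$ in $\Gamma\wr S_n$.
The complex reflection groups with one orbit of mirrors and the groups
$\Sp(2n,\bfZ_k)$ with $n\ge2$ and $k$ odd occur in the same sense.
The proof has two steps. We make the loop around a given arc central by a
birational change of the equation, and we study the discriminant of pairs of
curves on a surface by a degeneration. We also show that $\pi_1(\bfP^2-C)$ is
never a cocompact Fuchsian group.
\end{abstract}
\maketitle

\section{Introduction}
Recall that a \emph{plane curve group} is a group isomorphic to
$\pi_1(\bfP^2-C)$ for some reduced complex curve $C$. If this group is finite,
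then $C$ is irreducible and the abelianization is the cyclic group $\bfZ_d$,
$d=\deg C$. To leave the degree free, it is natural to work modulo central
subgroups. We call a finite group $G$ \emph{realizable} if $G\cong P/A$ for a
\emph{finite} plane curve group $P$ and a central subgroup $A$ of $P$.

The question of which groups are plane curve groups goes back to Zariski
\cite{Za}; see \cite{Lib,LM} for surveys. Finite non-abelian examples have been
hard to find, and the search for them was proposed as a problem by Oka
(see \cite{Sh}). The first ones are the group of order 12 of the three-cuspidal
quartic \cite{Za} and the group of order 320 of a quintic \cite{De1}. Infinite
series were given by Oka \cite{Ok} and Shimada \cite{Sh}, and Uluda\u{g} \cite{Ul}
and Garber \cite{Ga} showed how to pass from a known plane curve group to certain
cyclic central extensions of it. There are sextics whose groups have the
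commutator subgroups $\SL(2,\bfZ_5)$ and $\SL(2,\bfZ_{19})$ (\cite{De2,AD}).
Finally, some branch curves of generic projections of rational surfaces have
finite groups, which are extensions of symmetric groups by solvable groups
(\cite{Mo} and \cite[Theorems 4.1 and 4.5]{ADKY}). The non-abelian composition
factors in these examples are alternating groups and $\PSL(2,\bfZ_{19})$, and we
know of no earlier example with any other.

Our aim is to prove that there is no restriction at all on the composition
factors of finite plane curve groups.

In \S2, we prove a lemma (Lemma \ref{key}) which makes prescribed loops central
and keeps the curve irreducible. It gives a criterion for realizability which
does not refer to the singularities of the curve (Theorem \ref{criterion}).

In \S3, we study the pairs of curves which meet transversely on a surface with
fundamental group $\Gamma$. If there are $n$ intersection points, their
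monodromy group in the universal covering is
\begin{equation}\label{W}
W(\Gamma,n):=\{(\alpha_1,\dots,\alpha_n)\sigma\in\Gamma^n\rtimes S_n\ ;\
\alpha_1\cdots\alpha_n\in[\Gamma,\Gamma]\}.
\end{equation}
We show that the kernel of the monodromy is central modulo the squares of the
meridians.

In \S4, we prove the main result (Theorem \ref{main}). For any finite group
$\Gamma$ and any sufficiently large $n$, there is an irreducible curve $C$ with a
central extension
\[
1\to A\to\pi_1(\bfP^2-C)\to W(\Gamma,n)\to1,\qquad |A|<\infty .
\]
The theorem also realizes all symmetric groups, the complex reflection groups
with one orbit of mirrors and the symplectic groups $\Sp(2n,\bfZ_k)$ for $n\ge2$
and odd $k$. It does not give a list of all finite plane curve groups; see
Remark \ref{limits}.

In \S5, we turn to groups which do not occur. We show that no hyperbolic
triangle group is a plane curve group (Theorem \ref{Fuchs}). This settles the
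case left open in the classification of Cogolludo-Agust\'{\i}n and Elduque
\cite{CE}.

\section{Arcs and central extensions}
\subsection{Meridians and the big circle}
We use the following standard facts.

\smallskip\noindent
(F1) Let $Y$ be a smooth connected variety and $D$ a proper Zariski closed
subset. Then $\pi_1(Y-D)\to\pi_1(Y)$ is surjective, and its kernel is generated by
the meridians of the components of $D$ of codimension one. The meridians of one
component form a conjugacy class.

\smallskip\noindent
(F2) (Zariski; see \cite{HL}.) Let $D\subset\bfP^m$ be a proper Zariski closed
subset and $\Lambda$ a generic linear subspace. Then
$\pi_1(\Lambda-D)\to\pi_1(\bfP^m-D)$ is surjective if $\dim\Lambda=1$ and bijective
if $\dim\Lambda=2$.

\smallskip\noindent
(F3) (\cite[Lemma 1.5]{No}.) Let $Y\to B$ be a smooth surjective morphism of
smooth connected varieties with connected fibers. Then
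$\pi_1(F)\to\pi_1(Y)\to\pi_1(B)\to1$ is exact for a generic fiber $F$.

\smallskip\noindent
(F4) (Schur.) If the center of a group has finite index, then the commutator
subgroup is finite. Hence the group of an irreducible projective plane curve is
finite as soon as it is a central extension of a finite group.

\smallskip
Let $f\in\bfC[x_1,\dots,x_m]$ be an irreducible polynomial of degree $e$, with
leading form $f_e$. Put
\[
U_f:=\bfC^m-\{f=0\},\qquad G(f):=\pi_1(U_f).
\]
By (F1), $G(f)$ is generated by the conjugates of one meridian $\mu$. The winding
number of $f$ is a homomorphism $\lambda:G(f)\to\bfZ$ with $\lambda(\mu)=1$. The
\emph{big circle} $\omega\in G(f)$ is represented by the loop $u\mapsto ub$,
$|u|=R$, where $f_e(b)\ne0$ and $R\gg1$. Circles are always oriented
counterclockwise. The element $\omega$ is well defined up to conjugation and
$\lambda(\omega)=e$. Its inverse is a meridian of the hyperplane at infinity, so
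\begin{equation}\label{proj}
\pi_1\bigl(\bfP^m-\overline{\{f=0\}}\bigr)\cong G(f)/\ncl{\omega},
\end{equation}
where $\ncl{\ }$ denotes the normal closure.

\subsection{Modification along arcs}
An \emph{arc} is a holomorphic map $\gamma:\{0<|s|<\varepsilon\}\to U_f$ whose
coordinates are meromorphic at $s=0$. An element $g\in G(f)$ is an \emph{arc
element} if it is freely homotopic to the restriction of an arc $\gamma$ to a
small circle around $0$. In this case $\lambda(g)$ is the order of $f\circ\gamma$
at $0$. Conjugates and positive powers of arc elements are arc elements. In
particular $\mu^2$ is an arc element.

Birational transformations were used to produce central extensions in
\cite{Ul,Ga}. The point of the next lemma is that the transformation also
imposes new relations on the group.

\begin{Lemma}\label{key}
Let $f$ be irreducible of degree $e$ and let $g_1,\dots,g_r\in G(f)$ be arc
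elements, $r\ge1$. For every sufficiently large $M$, there is an irreducible curve
$C\subset\bfP^2$ of degree $d=eM-\sum_i\lambda(g_i)$ such that $\pi_1(\bfP^2-C)$ is
the quotient of $G(f)$ by the relations
\begin{equation}\label{relations}
[g_i,g]=1\quad(1\le i\le r,\ g\in G(f)),\qquad \omega^M=g_1\cdots g_r .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\gamma_i$ be an arc which represents $g_i$ and put $k_i:=\lambda(g_i)$. All
partial derivatives of $f$ have poles of finite order along $\gamma_i$. So by
Taylor's formula there is an integer $N\ge1$ such that
\begin{equation}\label{taylor}
f(\gamma_i(s)+s^N\eta)=c_is^{k_i}+O(s^{k_i+1}),\qquad i=1,\dots,r,
\end{equation}
locally uniformly in $\eta\in\bfC^m$, with constants $c_i\ne0$. Take distinct
points $t_1,\dots,t_r\in\bfC$ and put $T:=\bfC-\{t_1,\dots,t_r\}$. By the Chinese
remainder theorem, there is a regular map $\gamma:T\to\bfC^m$ with
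$\gamma(t_i+s)=\gamma_i(s)+O(s^N)$ for each $i$. Let $M>rN$ be so large that
$\gamma(t)=O(|t|^{M-1})$ as $t\to\infty$. Choose a monic polynomial $q(t)$ of
degree $M-1$ whose roots are exactly $t_1,\dots,t_r$, each with multiplicity at
least $N$. We define
\[
h(t,a):=f\bigl(\gamma(t)+q(t)a\bigr)\prod_{i=1}^r(t-t_i)^{-k_i},
\qquad (t,a)\in T\times\bfC^m .
\]
By (\ref{taylor}), $h$ extends to a polynomial on $\bfC^{m+1}$, which is a non-zero
constant on each hyperplane $t=t_i$. The map
$\Phi(t,a):=(t,\gamma(t)+q(t)a)$ is an automorphism of $T\times\bfC^m$, and there
$h$ is the pull-back of $f$ up to a unit. Since no $t-t_i$ divides $h$, it follows
that $h$ is irreducible. Moreover $\Phi$ gives an isomorphism
\[
U_h-\bigcup_i\{t=t_i\}\cong T\times U_f .
\]
Let $\tau_1,\dots,\tau_r$ be free generators of $\pi_1(T)$ which are meridians of
$t_1,\dots,t_r$ and whose product is a large circle. By (\ref{taylor}), the linear
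homotopy between the small loops $\gamma(t_i+s)$ and $\gamma_i(s)$ stays in $U_f$.
Thus $(\tau_i,g_i)\in\pi_1(T)\times G(f)$ is a meridian of $\{t=t_i\}$. By (F1),
\[
G(h)\cong\bigl(\pi_1(T)\times G(f)\bigr)/\ncl{(\tau_1,g_1),\dots,(\tau_r,g_r)}.
\]
Eliminating $\tau_i=g_i\inv$, we see that $G(h)$ is the quotient of $G(f)$ by the
commutation relations in (\ref{relations}).

It remains to find the degree and the big circle of $h$. For $c\ne0$ and
$f_e(b)\ne0$, we have
\begin{equation}\label{infinity}
\gamma(uc)+q(uc)\,ub=c^{M-1}u^Mb+O(|u|^{M-1}),\qquad u\to\infty .
\end{equation}
So $h(uc,ub)$ has degree exactly $d$ in $u$. Hence $\deg h=d$, and the leading
form of $h$ does not vanish at $(1,b)$. Take $c=1$ and $|u|=R\gg1$. The error term
in (\ref{infinity}) can be shrunk linearly to zero inside $U_f$, because $f$ takes
values $u^{eM}(f_e(b)+O(1/R))$ throughout this homotopy. Thus the big circle of
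$h$ is $(\tau_1\cdots\tau_r,\omega^M)$, which equals $(g_1\cdots g_r)\inv\omega^M$
in $G(h)$. By (\ref{proj}), the complement of $\overline{\{h=0\}}$ in $\bfP^{m+1}$
has the required fundamental group. We take for $C$ a generic plane section of
this hypersurface. It is irreducible by Bertini's theorem, and (F2) completes the
proof.
\end{proof}

\begin{Example}\label{braid}
Let $f$ be the discriminant of $y^n+x_1y^{n-1}+\dots+x_n$. It is irreducible of
degree $2n-2$, and $G(f)$ is the braid group $B_n$ with its standard generators
$\sigma_1,\dots,\sigma_{n-1}$. For $2\le l\le n$ and $j\ge1$, the braid
$(\sigma_1\cdots\sigma_{l-1})^j$ is an arc element. It is represented by the family
of polynomials $(y^l-s^j)\prod_{i=1}^{n-l}(y-i)$. For $r=1$ and $g_1=\sigma_1^2$, we
can take any $M\ge4$ and
\[
h(t,a)=t^{-2}\Disc_y\Bigl((y^2-t^2)\prod_{i=1}^{n-2}(y-i)
+t^{M-1}(a_1y^{n-1}+\dots+a_n)\Bigr).
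\]
\end{Example}

\subsection{A criterion}
Let $\rho:G(f)\to G$ be a surjection onto a finite group. The corresponding Galois
covering $Z_\rho\to U_f$ is a morphism of smooth algebraic varieties. Let
$\bar Z_\rho$ be a smooth projective compactification of $Z_\rho$. Its fundamental
group depends only on the function field of $Z_\rho$.

\begin{Theorem}\label{criterion}
Let $f$ be irreducible and let $\rho:G(f)\to G$ be a surjection onto a finite
group. Then $G$ is realizable under either of the following conditions.
\begin{enumerate}
\item $\Ker\rho$ is generated by arc elements.
\item $\bar Z_\rho$ is simply connected.
\end{enumerate}
Conversely, every finite plane curve group $G$ admits $f$ and $\rho$ which satisfy
both conditions.
\end{Theorem}

\begin{proof}
Assume (1). As $\Ker\rho$ has finite index in a finitely generated group, it is
generated by finitely many arc elements $g_1,\dots,g_r$. Apply Lemma \ref{key} with
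$M$ divisible by $|G|$, so that $\omega^M\in\Ker\rho$. The images of the $g_i$
generate a central subgroup of $\pi_1(\bfP^2-C)$ with quotient $G$. By (F4), the
group $\pi_1(\bfP^2-C)$ is finite.

Assume (2). By (F1), $\Ker\rho=\pi_1(Z_\rho)$ is generated by the meridians of the
boundary divisors of $\bar Z_\rho$. The map $Z_\rho\to\bfC^m$ is given by rational
functions on $\bar Z_\rho$, so it sends a small punctured disk transverse to the
boundary to an arc. Thus (2) implies (1).

Finally let $G=\pi_1(\bfP^2-C)$ be finite. Let $f$ be the equation of $C$ in a
generic affine chart and $\rho$ the canonical surjection. Then $Z_\rho$ is Zariski
open in the universal covering of $\bfP^2-C$. A smooth compactification of the
latter is simply connected by (F1), so (2) holds.
\end{proof}

\section{Discriminant of pairs of curves on a surface}
\subsection{Degenerate zeros}
In this section $X$ is a smooth projective surface with finite fundamental group
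$\Gamma$, and $L_1,L_2$ are line bundles on $X$, each of which is a tensor product
of six very ample line bundles. Put
\[
\cE:=L_1\oplus L_2,\qquad V:=H^0(X,\cE),\qquad n:=L_1\cdot L_2\ge36 .
\]
The bundles $L_1,L_2$ are $6$-jet ample (\cite{BS}). This gives the following
property.

\smallskip\noindent
$(\sharp)$ For distinct points $x_1,\dots,x_l\in X$ and positive integers with
$k_1+\dots+k_l\le7$, the map $V\to\bigoplus_j\cE/\fm_{x_j}^{k_j}\cE$ is surjective.

\smallskip
For $s=(s_1,s_2)\in V$ and $x\in X$, let $i_x(s):=\dim\cO_{X,x}/(s_1,s_2)\le\infty$ be
the local intersection number. It is upper semi-continuous in $(s,x)$. If
$i_x(s)<\infty$ and $s'$ is close to $s$, then the numbers $i_y(s')$ for $y$ near $x$
add up to $i_x(s)$. By Nakayama's lemma, $i_x(s)=k$ whenever $s\equiv(v,u^k)$ modulo
$\fm_x^{k+1}$ for local coordinates $(u,v)$ and a local frame of $\cE$.

We call $x$ a \emph{degenerate zero} of $s$ if $i_x(s)\ge2$, that is, if $s(x)=0$
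and $\det ds_x=0$.

\begin{Lemma}\label{local}
Assume that $i_p(s)=2$. There is a holomorphic function $\delta_p$ on a
neighborhood of $s$ in $V$ with the following properties.
\begin{enumerate}
\item Near $p$, a section $s'$ has one degenerate zero if $\delta_p(s')=0$, and two
non-degenerate zeros otherwise. These two zeros are exchanged along a meridian of
$\{\delta_p=0\}$.
\item The kernel of $d\delta_p$ at $s$ is the hyperplane of the sections whose value
at $p$ lies in the image of $ds_p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An ideal of colength two has the form $(v,u^2)$ in suitable coordinates, so
$s=(v,u^2)$ in a suitable frame. For $s'$ near $s$, we solve the first equation of
$s'=0$ for $v$ and substitute the result in the second. We get a deformation of the
function $u^2$. By the Morse lemma with parameters, it can be written as
$w^2+\delta_p(s')$, where $w$ is a new coordinate and $\delta_p(s')$ is the critical
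value. This gives (1). For $s'=s+\varepsilon(\varphi_1,\varphi_2)$, the critical
value is $\varepsilon\varphi_2(p)+O(\varepsilon^2)$. This gives (2).
\end{proof}

Let $\xi\subset X$ be a subscheme which is empty or of length two, with support
$|\xi|$. Let $V_\xi\subset V$ be the space of the sections which vanish on $\xi$, and
put $i_\xi(s):=\sum_{x\in|\xi|}i_x(s)$. Let $\Delta_\xi\subset V_\xi$ be the closure
of the set of the sections which have a degenerate zero outside $|\xi|$.

\begin{Lemma}\label{count}
\begin{enumerate}
\item $\Delta_\xi$ is an irreducible hypersurface of $V_\xi$. A generic
$s\in\Delta_\xi$ has exactly one degenerate zero $p$ outside $|\xi|$. For this $s$,
we have $i_p(s)=2$, and $i_\xi(s)$ is the length of $\xi$.
\item Let $\xi$ have length two. Then $i_\xi(s)=2$ for a generic $s\in V_\xi$, and
the set $\{s\in V_\xi\,;\,i_\xi(s)\ge4\}$ has codimension at least two.
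\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By $(\sharp)$, the $1$-jets of $s\in V_\xi$ at two points outside $|\xi|$ can be
prescribed arbitrarily. The $1$-jets of degenerate zeros form an irreducible set of
codimension three. So the set $\Sigma$ of the pairs $(s,p)$, where $s\in V_\xi$ and
$p\notin|\xi|$ is a degenerate zero of $s$, is irreducible of dimension
$\dim V_\xi-1$. The set of the triples $(s,p,p')$ with two distinct such zeros has
dimension $\dim V_\xi-2$. Hence, for a generic $(s,p)\in\Sigma$, there is no second
such zero, and the projection $\Sigma\to\Delta_\xi$ is generically injective. The
conditions on $i_p(s)$ and $i_\xi(s)$ are open on $\Sigma$. They hold at some point
of $\Sigma$ by $(\sharp)$, used with the exponent $3$ at $p$, and with the exponents
$2,2$ on $|\xi|$ if $\xi$ is a pair of points or the exponent $3$ if $\xi$ is
non-reduced.

(2) Let $x\in|\xi|$ and let $I\subset\cO_{X,x}$ be the ideal of $\xi$. The classes of
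$s_1,s_2$ in $I/\fm_xI\cong\bfC^2$ form a $2\times2$ matrix, and by $(\sharp)$ every
matrix comes from some $s\in V_\xi$. So the singular matrices define an irreducible
quadric $Q_x\subset V_\xi$. By Nakayama's lemma, $i_\xi(s)=2$ if and only if $s$ lies
on none of these quadrics. Each $Q_x$ contains a section with $i_\xi(s)=3$. Indeed,
if $\xi=\{x,y\}$, we take $s\equiv(v,u^2)$ modulo $\fm_x^3$ with a non-degenerate
zero at $y$. If $I=(v,u^2)$, we take $s\equiv(v,u^3)$ modulo $\fm_x^4$. Therefore
$\{i_\xi\ge4\}$ is a union of proper closed subsets of the $Q_x$.
\end{proof}

\subsection{Monodromy}
By Lemma \ref{count}, the sections with a degenerate zero form an irreducible
hypersurface $\Delta=\Delta_\emptyset$ of $V$. In the rest of this section, $f$ is
its irreducible homogeneous equation. Each $s\in U_f$ has exactly $n$ zeros.

Let $\tilde X\to X$ be the universal covering, and let $\tilde Z\subset\tilde X$ be
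the inverse image of the zero set of the base point of $U_f$. The group $\Gamma$ acts
freely on $\tilde Z$ with $n$ orbits, and the permutations of $\tilde Z$ which commute
with this action form a group isomorphic to $\Gamma\wr S_n=\Gamma^n\rtimes S_n$.
Following the points of $\tilde Z$ along loops, we get a homomorphism
\[
\rho:G(f)\to\Gamma\wr S_n .
\]
Let $\tilde H\subset\tilde X\times\tilde X$ be the set of the pairs of points with
distinct images in $X$. Its complement has complex codimension two, so $\tilde H$ is
connected and simply connected.

\begin{Proposition}\label{image}
The image of $\rho$ is the group $W(\Gamma,n)$ of {\rm(\ref{W})}, and
$\rho(\mu^2)=\rho(\omega)=1$. The degree of $f$ is even.
\end{Proposition}

\begin{proof}
For $\tilde x,\tilde y\in\tilde Z$ in different orbits, let $(\tilde x\,\tilde y)$ be
the involution which exchanges $\alpha\tilde x$ and $\alpha\tilde y$ for all
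$\alpha\in\Gamma$ and fixes the other points. By Lemmas \ref{local} and \ref{count},
$\rho(\mu)$ is such an involution. Consider the triples
$(s,\tilde x,\tilde y)\in U_f\times\tilde H$ such that $s$ vanishes at the images of
$\tilde x$ and $\tilde y$. By $(\sharp)$ they form a Zariski open subset of a vector
bundle over $\tilde H$, hence a connected covering of $U_f$. Thus $G(f)$ permutes the
pairs $(\tilde x,\tilde y)$ transitively. As $G(f)$ is generated by the conjugates of
$\mu$, the image of $\rho$ is generated by all the $(\tilde x\,\tilde y)$.

These involutions are the elements
$(1,\dots,\alpha,\dots,\alpha\inv,\dots,1)(i\,j)$, with $\alpha$ and $\alpha\inv$ in the
places $i$ and $j$. They lie in $W(\Gamma,n)$. The group which they generate contains
$S_n$ and all $(1,\dots,\alpha,\dots,\alpha\inv,\dots,1)$. It also contains
$([\alpha,\beta],1,\dots,1)$, the commutator of $(\alpha,\alpha\inv,1,\dots,1)$ and
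$(\beta,1,\beta\inv,1,\dots,1)$. So it is all of $W(\Gamma,n)$.

The sections $ub$, $|u|=R$, have the same zeros, so $\rho(\omega)=1$. For
$g\in G(f)$, the image of $\rho(g)$ in $S_n$ has sign $(-1)^{\lambda(g)}$. Hence
$\deg f=\lambda(\omega)$ is even.
\end{proof}

The groups $W(\Gamma,n)\cap\Gamma^n$ appear in the work of Liedtke \cite{Lie}, as
quotients of the fundamental groups attached to Galois closures of generic
projections. To obtain finite groups, we need a bound on the kernel of $\rho$ as
well. The idea behind it is that meridians which move disjoint pairs of points
should commute. For generic projections, this idea comes from \cite{Mo} and is
formulated in \cite[Conjecture 1.3]{ADKY}.

\subsection{Degeneration of a pair of zeros}
Let $H$ be the Hilbert scheme of the subschemes of $X$ of length two. It is a smooth
connected fourfold, and the non-reduced subschemes form a smooth irreducible divisor
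$E\subset H$. Put $H^*:=H-E$. By $(\sharp)$,
\[
J:=\{(s,\xi)\in V\times H\ ;\ s\in V_\xi\}
\]
is a vector bundle over $H$, and $\dim J=\dim V$. Let $D\subset J$ be the closure of
the set $D_0$ of the pairs $(s,\xi)$ such that $s$ has a degenerate zero outside
$|\xi|$. As $D_0$ is constructible, its Zariski closure and its usual closure agree.
Note that $D$ is stable under scalar multiplication of $s$. Put
\[
J^*:=J|_{H^*}-D,\qquad J^\circ:=\{(s,\xi)\in J\ ;\ s\in U_f\}\subset J^* .
\]
Let $\nu\in\pi_1(J^*)$ be a meridian of the irreducible divisor $J|_E$.

\begin{Lemma}\label{degeneration}
$D$ does not contain $J|_E$, and $\nu$ commutes with every element of the kernel $K$
of $\pi_1(J^*)\to\pi_1(H^*)$.
\end{Lemma}

\begin{proof}
Fix $\xi_0\in E$ with support $x$. We identify $V_\xi$ with the fiber of $J$ over
$\xi$. First we show that
\begin{equation}\label{fiber}
D\cap V_{\xi_0}\subset\Delta_{\xi_0}\cup\{s\,;\,i_{x}(s)\ge4\}.
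\end{equation}
Let $(s^{(j)},\xi_j)\in D_0$ converge to $(s,\xi_0)$, and let $p_j\notin|\xi_j|$ be a
degenerate zero of $s^{(j)}$. We may assume that $p_j\to p$. If $p\ne x$, then
$s\in\Delta_{\xi_0}$. If $p=x$, then for large $j$ we have
$i_x(s)\ge i_{\xi_j}(s^{(j)})+i_{p_j}(s^{(j)})\ge4$. This proves (\ref{fiber}), and
with it the first assertion.

Next let $s$ be a generic point of $\Delta_{\xi_0}$, and let $p$ be as in Lemma
\ref{count}(1). Let $(s',\xi')\in J$ be close to $(s,\xi_0)$. Since $i_x(s)=2$, the
zero scheme of $s'$ near $x$ is exactly $\xi'$. The zeros of $s'$ which are near
neither $x$ nor $p$ are non-degenerate. So near $(s,\xi_0)$, both $D_0$ and $D$ are
defined by $\delta_p(s')=0$. The value at $p$ of a section in $V_{\xi_0}$ is
arbitrary, so $d\delta_p$ does not vanish on $V_{\xi_0}$ by Lemma \ref{local}(2).
Thus near $(s,\xi_0)$, the set $D$ is a smooth hypersurface transverse to the fiber.

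Take a generic affine line $\ell\subset V_{\xi_0}$, with direction vector $b$. By
(\ref{fiber}) and Lemma \ref{count}, we have $(b,\xi_0)\notin D$, and $\ell$ meets $D$
transversely in finitely many generic points of $\Delta_{\xi_0}$. Trivialize the
vector bundle $J$ over a small polydisk $O$ centered at $\xi_0$, in which $E$ is a
coordinate hyperplane. We claim that, for $O$ small enough, all $\xi\in O$ and all
lines $\ell'$ close to $\ell$, the intersection $(\ell'\times\{\xi\})\cap D$ consists
of exactly one point near each point of $\ell\cap D$, and that these points depend
holomorphically on $\xi$. In a bounded region this follows from the implicit function
theorem. No further point can come from infinity, since after rescaling such points
we would get $(b,\xi_0)\in D$ in the limit. This proves the claim.

By Lemma \ref{count}, a generic $s\in V_\xi$ lies in $U_f$ for every $\xi\in H^*$. So
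the fibers of $J^*\to H^*$ are non-empty Zariski open subsets of vector spaces. By
(F3), $K$ is the image of $\pi_1(V_{\xi_1}-D)$ for a generic $\xi_1\in O-E$. By (F2),
we can then choose $\ell'$ close to $\ell$ so that $K$ is the image of $\pi_1(F)$,
where $F:=(\ell'\times\{\xi_1\})-D$. By the claim, $(\ell'\times O)-D\to O$ is a
topologically trivial bundle. Its trivialization can be taken to be the identity
outside small disks around the punctures. Restricting it to $O-E$, we get a map
\[
F\times(O-E)\to J^*,
\]
which sends a generator of $\pi_1(O-E)$ to a meridian of $J|_E$. This meridian
therefore centralizes $K$. As $K$ is normal, so do all its conjugates.
\end{proof}

\begin{Proposition}\label{central}
The image of $\Ker\rho$ in $\bar G:=G(f)/\ncl{\mu^2}$ is central.
\end{Proposition}

\begin{proof}
The projection $J^\circ\to U_f$ is a connected covering, whose fiber over $s$ is the
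set of the unordered pairs of zeros of $s$. We first show that the composition
$\pi_1(J^\circ)\to G(f)\to\bar G$ factors through a homomorphism
\[
\psi:\pi_1(J^*)\to\bar G .
\]
Let $(s,\xi)$ be a generic point of a component of $J^*-J^\circ$ of codimension one.
The section $s$ has no degenerate zero outside $\xi$, and $i_\xi(s)=3$ by Lemma
\ref{count}(2). So $\xi=\{x,y\}$ with $i_x(s)=2$ and $i_y(s)=1$, and near $s$ the set
$\Delta$ is the smooth hypersurface $\delta_x=0$. Hence a small meridian of our
component projects to a conjugate of $\mu^k$ for some $k$. Along this loop, the chosen
pair consists of the zero near $y$ and one of the two zeros near $x$, and it returns to
itself. By Lemma \ref{local}(1), $k$ is even. So $\psi$ exists by (F1).

Next we show that $\psi(\nu)$ is conjugate to $\mu$. Let $\xi_0\in E$ have support $x$,
and let $s\in V_{\xi_0}$ be generic. Then $x$ is the only degenerate zero of $s$, and
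$i_x(s)=2$. For $(s',\xi')\in J$ close to $(s,\xi_0)$, the scheme $\xi'$ is the zero
scheme of $s'$ near $x$. So $J\to V$ is injective near $(s,\xi_0)$. As $\dim J=\dim V$,
it is a local isomorphism there, and it takes $J|_E$ to $\Delta$. Thus it takes a
meridian of $J|_E$ to a meridian of $\Delta$.

Now let $g\in\Ker\rho$. It lifts to an element $\tilde g\in\pi_1(J^\circ)$. Since $g$
fixes every point of $\tilde Z$, the image of $\tilde g$ in $\pi_1(H^*)$ comes from a
loop in the simply connected space $\tilde H$. Thus the image of $\tilde g$ in
$\pi_1(J^*)$ lies in $K$. By Lemma \ref{degeneration}, the image of $g$ in $\bar G$
commutes with $\psi(\nu)$. So the centralizer of the image of $\Ker\rho$ is a normal
subgroup of $\bar G$ which contains a conjugate of $\mu$. It is therefore the whole
group.
\end{proof}

\section{Finite plane curve groups}
We can now state our main result.

\begin{Theorem}\label{main}
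{\rm(1)} Let $\Gamma$ be any finite group. Then $W(\Gamma,n)$ is realizable for every
sufficiently large $n$. For each such $n$, it is realized by an irreducible curve of
any sufficiently large even degree.

{\rm(2)} For every $n\ge3$ and every sufficiently large even $d$, there is an
irreducible curve $C$ of degree $d$ with
\[
\pi_1(\bfP^2-C)\cong\{(\sigma,j)\in S_n\times\bfZ_d\ ;\ \sgn\sigma=(-1)^j\}.
\]
The commutator subgroup of this group is the alternating group $A_n$.

{\rm(3)} Every finite complex reflection group which permutes its mirrors transitively
is realizable.

{\rm(4)} $\Sp(2n,\bfZ_k)$ is realizable for every $n\ge2$ and every odd $k\ge3$.
\end{Theorem}

For the proof of (1), we need surfaces on which the intersection number $n$ can be
prescribed.

\begin{Lemma}\label{surface}
Let $\Gamma$ be a finite group. For every sufficiently large $n$, there are
$X,L_1,L_2$ as in \S3 with $\pi_1(X)\cong\Gamma$ and $L_1\cdot L_2=n$.
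\end{Lemma}

\begin{proof}
By a theorem of Serre \cite{Se}, $\Gamma$ is the fundamental group of a smooth
projective surface. Let $X$ be its blow-up at two points, with exceptional curves
$E_1,E_2$. Subtracting $E_1+E_2$ from the pull-back of a sufficiently ample divisor, we
get an ample divisor $A$ with $A\cdot E_1=A\cdot E_2=1$. Recall that if $L$ is ample and
$R$ is any divisor, then $lL+R$ is a sum of six very ample divisors for all large $l$.
Fix a large $l$ and put $L_1:=lA-E_1$. Then $L_1\cdot(E_1-E_2)=1$. Put
\[
L_2:=kL_1+j(E_1-E_2),\qquad 0\le j<L_1^2,\quad k\gg1 .
\]
The numbers $L_1\cdot L_2=kL_1^2+j$ cover all large integers.
\end{proof}

We prove the four assertions of Theorem \ref{main} in turn. In the first two, we apply
Lemma \ref{key} with $g_1=\dots=g_r=\mu^2$. Let $P_0$ be the quotient of $G(f)$ obtained
by making $\mu^2$ central. The resulting curve $C$ satisfies
\begin{equation}\label{P0}
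\pi_1(\bfP^2-C)\cong P_0/\ncl{\omega^M\mu^{-2r}},\qquad \deg C=eM-2r .
\end{equation}
If $e$ is even, then letting $1\le r\le e/2$ and $M\gg1$, we obtain all large even
degrees. The homomorphism $\lambda$ is defined on $P_0$. The kernel of
$P_0\to G(f)/\ncl{\mu^2}$ is the cyclic group generated by $\mu^2$, and $\lambda$ is
injective on it. Hence we have an embedding
\begin{equation}\label{embedding}
P_0\hookrightarrow G(f)/\ncl{\mu^2}\times\bfZ ,
\end{equation}
whose second component is $\lambda$.

\vspace{.2cm}\noindent
(I) {\bf The groups $W(\Gamma,n)$.}
Take $X,L_1,L_2$ from Lemma \ref{surface}, and let $f$ and $\rho$ be as in \S3. By
Proposition \ref{image}, $e=\deg f$ is even and $\rho$ induces a surjection
$P_0\to W(\Gamma,n)$ which kills $\omega^M\mu^{-2r}$. Its kernel is central, by
Proposition \ref{central} and (\ref{embedding}). So by (\ref{P0}), $\pi_1(\bfP^2-C)$ is a
central extension of $W(\Gamma,n)$. It is finite by (F4).

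\vspace{.2cm}\noindent
(II) {\bf Symmetric groups.}
Let $f$ be as in Example \ref{braid}, so that $G(f)=B_n$, $\mu=\sigma_1$ and $e=2n-2$.
Since $B_n/\ncl{\sigma_1^2}=S_n$, the embedding (\ref{embedding}) identifies $P_0$ with
$\{(\sigma,j)\in S_n\times\bfZ\,;\,\sgn\sigma=(-1)^j\}$. For generic $b$ and $|u|\gg1$,
the polynomial $y^n+u(b_1y^{n-1}+\dots+b_n)$ has one root near each root of
$b_1y^{n-1}+\dots+b_n$, and one large root. So $\omega$ is a pure braid, and
$\omega^M\mu^{-2r}$ corresponds to $(1,d)$ with $d=eM-2r$. The assertion follows from
(\ref{P0}).

\vspace{.2cm}\noindent
(III) {\bf Reflection groups.}
Let $G$ be a finite reflection group acting on $\bfC^m$. By the theorems of
Shephard--Todd--Chevalley and Steinberg (see \cite{LT}), we have $\bfC^m/G\cong\bfC^m$,
and $G$ acts freely on the complement $Z$ of its mirrors. If the mirrors form one orbit,
their image is an irreducible hypersurface $\{f=0\}$, and $Z\to U_f$ is a Galois covering
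with group $G$. As $\bfP^m$ is a compactification of $Z$, condition (2) of Theorem
\ref{criterion} holds.

\vspace{.2cm}\noindent
(IV) {\bf Symplectic groups.}
Consider the integral Burau representation $B_{2n+1}\to\Sp(2n,\bfZ)$. By A'Campo
\cite{AC}, its image contains the principal congruence subgroup of level two. So its
reduction $\rho:B_{2n+1}\to\Sp(2n,\bfZ_k)$ is surjective for odd $k$. Banerjee and Huxford
\cite[\S1]{BH}, using \cite{BMP}, proved that for $n\ge2$ the kernel of $\rho$ is normally
generated by
\[
\sigma_1^k,\qquad(\sigma_1\sigma_2)^6,\qquad(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}.
\]
These braids and their conjugates are arc elements by Example \ref{braid}. Thus condition
(1) of Theorem \ref{criterion} holds, and Theorem \ref{main} is proved. \qed

\begin{Corollary}\label{factors}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item $\Gamma$ is a quotient of a normal subgroup of a finite plane curve group. In
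particular, any finite collection of finite simple groups occurs among the composition
factors of a single finite plane curve group.
\item $\Gamma$ is a subgroup of a finite plane curve group.
\item If $\Gamma$ is perfect with trivial Schur multiplier, for example if $\Gamma$ is the
Monster, then $\Gamma^n$ is a normal subgroup of a finite plane curve group for all large
$n$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $P\to W(\Gamma,n)$ be a central extension given by Theorem \ref{main}(1), with kernel
$A$. The inverse image $P_1$ of $W(\Gamma,n)\cap\Gamma^n$ is normal in $P$, and it maps onto
the first factor $\Gamma$. Taking for $\Gamma$ a product of simple groups, we get the rest
of (1). In the situation of (3), $P_1$ is a central extension of $\Gamma^n$, and so
$P_1\cong\Gamma^n\times A$. Hence $[P_1,P_1]\cong\Gamma^n$, and this subgroup is normal in
$P$. Finally (2) follows from Theorem \ref{main}(2), as $\Gamma$ embeds in an alternating
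group.
\end{proof}

\begin{Remark}\label{limits}
The central extension cannot be omitted in Theorem \ref{main}. For example, $W(\Gamma,n)$
has abelianization $\bfZ_2$, while the group of a smooth conic is abelian. A realizable
group has cyclic abelianization. By Theorem \ref{main}(3), this condition is also
sufficient for finite Coxeter groups. We do not know whether it is sufficient for all finite
groups.
\end{Remark}

\section{Groups which do not occur}
\subsection{Second homology}
The following restriction is the analog for projective curves of a known property of groups
with a Wirtinger presentation (Simon \cite{Si}, Kuz'min \cite{Ku}). We include the short
proof.

\begin{Proposition}\label{tori}
For a plane curve group $G$, the group $H_2(G;\bfZ)$ is generated by the images of
$H_2(A;\bfZ)$, where $A$ runs over the abelian subgroups of $G$.
\end{Proposition}

\begin{proof}
Let $G=\pi_1(U)$ with $U=\bfP^2-C$. Let $Y$ be the complement of the singular points of $C$
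in $\bfP^2$, and put $C^\circ:=C\cap Y$. Consider the exact sequence
\[
H_3(Y,U)\overset{\partial}{\longrightarrow}H_2(U)\longrightarrow H_2(Y)\cong H_2(\bfP^2).
\]
A cycle in $U$ has intersection number zero with $C$, so the second map vanishes and
$\partial$ is surjective. By the Thom isomorphism, $H_3(Y,U)\cong H_1(C^\circ)$, and
$\partial$ sends the class of a loop to the class of the normal circle bundle over it. This
circle bundle is a torus. So $H_2(U)$ is generated by the classes of maps from tori. The
assertion follows, since $H_2(U)\to H_2(G)$ is surjective by Hopf's theorem.
\end{proof}

\subsection{Fuchsian groups}
A \emph{curve orbifold group} is the orbifold fundamental group of a smooth quasi-projective
curve with finitely many multiple points. Cogolludo-Agust\'{\i}n and Elduque
\cite[\S1 and \S6]{CE} showed that the curve orbifold groups
\begin{equation}\label{list}
\bfZ^2,\qquad F_s*\bfZ_p*\bfZ_q\quad(s\ge0,\ p,q\ge1,\ \gcd(p,q)=1)
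\end{equation}
are plane curve groups, where $F_s$ is the free group of rank $s$. They also showed that no
other curve orbifold group is a plane curve group, except possibly for an infinite family of
hyperbolic triangle groups. They left this family as an open problem.

\begin{Theorem}\label{Fuchs}
No cocompact discrete subgroup of $\PSL(2,\mathbf R)$ is a plane curve group. Hence a curve
orbifold group is a plane curve group if and only if it is in the list {\rm(\ref{list})}.
\end{Theorem}

\begin{proof}
Let $G$ be such a subgroup. Its abelian subgroups are cyclic, and a cyclic group has trivial
second integral homology. If $G$ were a plane curve group, Proposition \ref{tori} would give
$H_2(G;\bfZ)=0$. But $G$ acts properly on the upper half plane, with finite stabilizers, and
the quotient is a closed oriented surface. Therefore $H_2(G;\bfQ)\cong\bfQ$, a contradiction.
The hyperbolic triangle groups
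$\langle x,y,z\mid x^p=y^q=z^r=xyz=1\rangle$, $\frac1p+\frac1q+\frac1r<1$, are subgroups of
this kind. This gives the second assertion.
\end{proof}

\end{document}
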